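\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\e}{\epsilon}
\newcommand{\KK}{{\cal K}}
\newcommand{\FF}{{\cal F}}
\newcommand{\Mh}{\widehat M}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{1cm}
\begin{center}
{\Large \bf Noncommutative ${\cal N}=4$ Yang-Mills theory at two loops}
\end{center}
\vfill
\begin{center}
{\bf Abstract}
\end{center}
{\small We compute the two-loop nonplanar four-point amplitude, with two
legs in each trace, of noncommutative ${\cal N}=4$ $U(N)$ Yang-Mills theory
on the Coulomb branch. The result is exact in the momenta and in the
noncommutativity parameter $\theta$. At low energy it corrects the
generalized $*$-product found at one loop, and it reproduces, with its
coefficient, the first curvature correction to the propagator in the dual
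supergravity background. We also find a local term proportional to
$|\theta|^3$ in the single-trace amplitude, so that the commutative limit is
not three times differentiable.}
\vfill
\end{titlepage}

Gauge theories on noncommutative space describe D-branes in a constant
$B$-field \cite{all}. Their planar graphs differ from the ordinary ones only
by a phase built from the external momenta \cite{filk}, a property shared by
much more general twists \cite{BM}. The new dynamics lies in the nonplanar
graphs.

In the ${\cal N}=4$ theory these graphs are well understood at one loop. The
four-point function was extracted from string theory by Liu and Michelson
\cite{LM} and computed in superspace by Zanon \cite{Z}, with the complete
analysis in \cite{SZ}. At low energy its double-trace part is a Bessel
function multiplied by one generalized $*$-product for each trace. Off-shell
gauge invariance, which was left open in \cite{LM,Z}, is restored by
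higher-point functions through open Wilson lines \cite{wilson}. On-shell
methods were later developed for trees and for one-loop amplitudes
\cite{raju,trees}. Less is known at higher orders. There are multiloop
formulas for bosonic strings \cite{CRS}, two-loop studies of open Wilson
lines in scalar theories \cite{KLRS} and of dipole interactions in the matrix
formulation of gauge theories \cite{JN}, and a proof that the ${\cal N}=4$
Green functions are continuous in the commutative limit \cite{HS}. To our
knowledge the nonplanar four-point amplitude has not been obtained beyond one
loop.

In this letter we carry the double-trace result of \cite{LM,Z} to two loops,
on shell. We start from the known unitarity cuts of the commutative theory.
These do not suffice, because integrals without cuts no longer vanish when
phases and masses are present; we show that supersymmetry excludes them from
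this amplitude. We then obtain an exact parametric representation, evaluate
its low-energy limit and compare with supergravity. Finally we study the
graphs of genus one, which first appear at two loops and which spoil the
expansion in the noncommutativity parameter at third order.

\vspace{0.8cm}

Plane waves $e_p=e^{ip\cdot x}$ multiply as
\begin{equation}
e_p*e_q=e^{-\frac i2p\times q}\,e_{p+q}\,,\qquad
p\times q=p_\mu\Theta^{\mu\nu}q_\nu\,,
\label{star}
\end{equation}
where $\Theta$ has space components only. The gauge kinetic term is
$-\frac1{2g^2}\Tr F_{\mu\nu}F^{\mu\nu}$, and $\Tr(T^aT^b)=\delta^{ab}$.
The scalar expectation values describe stacks of $N_A$ branes at points
$y_A\in\mathbb R^6$. Each face of a double-line graph is labelled by a stack,
and a propagator between faces $A$ and $B$ has mass $|y_A-y_B|$.
Equivalently, $y_A-y_B$ gives the last six components of a ten-dimensional
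momentum \cite{AHPS}. The external states are massless, with incoming momenta
$p_i$ and color matrices $T_i$. We set $s_{ij}=-2p_i\cdot p_j$, $s=s_{12}$,
$t=s_{23}$ and $u=s_{13}$. Loop momenta are Euclidean, and we use dimensional
reduction with $D=4-2\e$.

The product (\ref{star}) does not change the action of supersymmetry on
one-particle states. The usual Ward identities \cite{GP} therefore hold, and
they fix the dependence of the amplitude on the external states:
\begin{equation}
{\cal A}=g^2\KK\Big[\sum_{S_4/Z_4}
\frac{\Tr(T_1T_2T_3T_4)}{s_{12}s_{23}}\,
e^{-\frac i2\sum_{i<j}p_i\times p_j}-g^2M_1-g^4M_2-\dots\Big].
\label{ward}
\end{equation}
The functions $M_L$ are the same for all states. For gluons $\KK$ is the
symmetric $F^4$ invariant contained in the $W^2\bar W^2$ term of \cite{Z}.
For a complex scalar $Z$ it is proportional to $s^2$ for the states
$(Z,Z,\bar Z,\bar Z)$, and to $t^2$, with the same constant, for
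$(Z,\bar Z,\bar Z,Z)$.

Let legs $1,2$ belong to a stack $A$ and legs $3,4$ to a stack $B$. We denote
by $\Mh_L$ the coefficient of $\Tr(T_1T_2)\Tr(T_3T_4)$ in $M_L$, and define
\begin{equation}
P=p_1+p_2\,,\quad \mu=|\Theta P|\,,\quad \alpha=p_1\times p_2\,,\quad
\beta=p_3\times p_4\,,\quad m=|y_A-y_B|\,.
\end{equation}
The one-loop result of \cite{LM,Z} reads
\begin{align}
\Mh_1&=\frac1{(4\pi)^{D/2}}\int_0^\infty d\lambda\,\lambda^{1+\e}
e^{-\lambda m^2-\mu^2/4\lambda}\int_0^1d^4\sigma\;E\,e^{-\FF}\,,
\label{oneloop}\\
E&=e^{i\alpha h(\sigma_1-\sigma_2)-i\beta h(\sigma_3-\sigma_4)}\,,\qquad
h(\sigma)=\sigma-\tfrac12\,{\rm sgn}\,\sigma\,.
\label{E}
\end{align}
Here $\FF=\frac12\sum_{i<j}s_{ij}\rho_{ij}$ is the ordinary exponent of the
Schwinger representation, with $\rho_{ij}$ the resistance between legs $i$
and $j$ when proper times are viewed as resistances. At low energy $\FF$ is
dropped and one finds
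\begin{equation}
\Mh_1\simeq\frac{G_\mu(m)}{(4\pi)^{D/2}}\,S(\alpha)S(\beta)\,,\qquad
S(\alpha)=\frac{\sin(\alpha/2)}{\alpha/2}\,,
\label{onelow}
\end{equation}
where $S$ is the kernel of the generalized product and
\begin{equation}
G_\mu(m)=\int_0^\infty d\lambda\,\lambda^{1+\e}e^{-\lambda m^2-\mu^2/4\lambda}
\;\stackrel{\e=0}{=}\;\frac{\mu^2}{2m^2}K_2(m\mu)\,.
\label{G}
\end{equation}
Our aim is to find the corrections to (\ref{oneloop}) and (\ref{onelow}).

\vspace{0.8cm}

We first construct the integrand. Draw three lines in the plane, running from
a lower vertex to an upper vertex. Attach the four legs to them in all
possible ways and orders, each leg on the left of its line. To a graph
$\gamma$ obtained in this way assign the numerator $n_\gamma=s_{ij}$ if legs
$i,j$ share one line and the other two legs share a second one. Set
$n_\gamma=-s_{ij}$ if $i,j$ share a line and the other lines carry one leg
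each, and $n_\gamma=0$ otherwise. Let $C_\gamma$ be the product over the six
vertices, all read in the same sense of rotation, of
\begin{equation}
\Tr(T^aT^bT^c)\,e^{-\frac i2k_a\times k_b}
-\Tr(T^cT^bT^a)\,e^{\frac i2k_a\times k_b}\,.
\label{vertex}
\end{equation}
As in \cite{Z} we call the two terms untwisted and twisted. Consider
\begin{equation}
M_2^{\rm cut}=\frac1{12}\sum_\gamma n_\gamma
\int\frac{d^Dk\,d^Dl}{(2\pi)^{2D}}\,
\frac{C_\gamma}{\prod_{e=1}^7(k_e^2+m_e^2)}\,.
\label{integrand}
\end{equation}
At $\Theta=0$ this is the sum of planar and nonplanar double boxes found by
Bern, Rozowsky and Yan \cite{BRY}. The result we take from \cite{BRY,Ddim} is
the following. The two- and three-particle cuts of this integrand equal the
corresponding products of color-ordered amplitudes, summed over the
intermediate states. This holds for loop momenta in up to ten dimensions and
for every ordering of the legs on the two sides of the cut.

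These equalities extend to $\Theta\neq0$. An ordered tree amplitude is
multiplied by a phase which depends only on the momenta and the order of its
legs \cite{filk,raju}. By associativity, every cubic tree with that ordering
in a cut of (\ref{integrand}) acquires the same phase. Both sides of each
equality are thus multiplied by a common factor. The two-particle cuts also
involve the one-loop amplitude with massive legs. In the background field
method a loop requires four field strengths, in ten dimensions as in four and
whatever the gauge algebra \cite{GSB,Z}. Hence this amplitude is $\KK$ times
a sum of scalar boxes with vertices (\ref{vertex}), and the boxes factor out
of the sum over states. We conclude that (\ref{integrand}) has all the cuts
of $M_2$.

The difference $R=M_2-M_2^{\rm cut}$ consists of integrals with no cut in
$s$, $t$ or $u$. To isolate them, write the Feynman graphs in ten-dimensional
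Feynman gauge and cancel numerator factors against propagators wherever
possible. The terms without cuts are vacuum integrals, self-energy integrals
with a single null momentum $p_i$, and products of two such one-loop
integrals. They have at most five propagators. In the massless commutative
theory they are scaleless, but here they need not vanish.

We now show that their contribution $\widehat R$ to $\Mh_2$ is zero. A graph
with this trace structure is a sphere with three faces. It involves at most
three stacks, so we may assume that there are no others and choose a complex
scalar $Z$ orthogonal to the plane which contains them. Its phase depends on
$\Theta$ only through $\alpha$, $\beta$ and the vector $\Theta P$. Rotating
$p_3,p_4$ about $\Theta P$ in the rest frame of $P$ varies $t$ at fixed
$s,\alpha,\beta,\mu$. Scalar integrals without cuts are constant under this
variation, so with scalar external states $t$ can enter $\KK\widehat R$ only
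through the numerators. There are two cases.

For a one-particle irreducible graph the integrand has dimension $-8$. With
at most five propagators the numerator is at most quadratic in the momenta,
and its integral is at most linear in $t$. For a reducible graph the trace
structure allows a pole only in $s$. (Tadpoles cancel, and corrections on the
external legs only multiply the one-loop boxes, which have cuts.) The pairs
$(1,2)$ and $(3,4)$ are then joined by a propagator with a single vector
index, and the result is again at most linear in $t$.

Applying this to the states $(Z,Z,\bar Z,\bar Z)$ and $(Z,\bar Z,\bar Z,Z)$,
we find that $s^2\widehat R$ and $t^2\widehat R$ are both polynomials in $t$
of degree at most one. This forces $\widehat R=0$. Thus (\ref{integrand})
gives $\Mh_2$ completely.

\vspace{0.8cm}

Next we integrate over the loop momenta. Of the four choices in
(\ref{vertex}) at the lower and upper vertices, two give a sphere with three
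faces and two give a torus with one face. For $\Mh_2$ we need the sphere,
with faces $A$, $B$ and an empty face $C$ which supplies a factor $N_C$. The
$2\cdot3!$ equivalent assignments cancel the $1/12$ in (\ref{integrand}). Let
line $0$ separate $A$ from $B$, line $1$ separate $A$ from $C$, and line $2$
separate $C$ from $B$. Their masses are $m_0=m$, $m_1=|y_A-y_C|$ and
$m_2=|y_B-y_C|$.

With the lines drawn in the order $1,2,0$, the twisted legs are those of $A$
on line $0$ and those of $B$ on line $2$. Each gives a minus sign. Including
$n_\gamma$, the weight of a graph is
\begin{equation}
w=\begin{cases}
s&\text{if legs $1,2$ are on line $1$, or legs $3,4$ are on line $2$,}\\
-s_{ij}&\text{if lines $1$ and $2$ carry one leg each, $i$ and $j$,}\\
0&\text{otherwise.}
\end{cases}
\label{weights}
\end{equation}
As in the worldline treatment of the commutative amplitude \cite{worldline},
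let $a_r$ be the total proper time of line $r$ and $\tau_i$ the position of
leg $i$. Define
\begin{equation}
b=a_1+a_2\,,\quad \Delta=a_0a_1+a_1a_2+a_2a_0\,,\quad
\lambda=\frac\Delta b\,,\quad x=\frac{a_1a_2}\Delta\,.
\end{equation}
We introduce a coordinate $\sigma$ which grows linearly from $0$ to $x$ along
each of lines $1$ and $2$, and from $x$ to $1$ on the way back along line
$0$. The sum over graphs becomes an integral of each $\sigma_i$ over $[0,1]$.
Let $\nu_i$ be $a_1/x$, $-a_2/x$ or $0$ when leg $i$ is on line $1$, $2$ or
$0$ respectively. Then $d\tau_i=|\nu_i|d\sigma_i$ on lines $1,2$ and
$d\tau_i=\lambda\,d\sigma_i$ on line $0$. Using $\lambda xb=a_1a_2$ and
$s+t+u=0$, all the cases in (\ref{weights}) combine into
\begin{equation}
w\,d^4\tau=\lambda^2\sum_{i<j}s_{ij}\nu_i\nu_j\;d^4\sigma\,.
\end{equation}

Let $k$ be the momentum which enters the lower vertex from line $0$. Going
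once around the graph, $e_k$ is multiplied on the left by $e_{p_1},e_{p_2}$
and on the right by $e_{p_3},e_{p_4}$, in the order of increasing $\sigma$.
By associativity, splitting it into lines $1,2$ and recombining them has no
effect. Since $e_P*e_k*e_{-P}=e^{ik\times P}e_k$, the total phase is
\begin{equation}
\exp\Big[ik\times P-\tfrac i2\alpha\,{\rm sgn}(\sigma_1-\sigma_2)
+\tfrac i2\beta\,{\rm sgn}(\sigma_3-\sigma_4)\Big].
\label{phase}
\end{equation}
We route the momenta $a_2k/b+l$ and $a_1k/b-l$ into lines $1$ and $2$, and
let each $p_i$ flow towards increasing $\sigma$. The Gaussian exponent has no
$k\cdot l$ term, and its dependence on $k$ is
$-\lambda k^2+2\lambda k\cdot Q$, with $Q=\sum_i\sigma_ip_i$. The factor
$e^{ik\times P}$ therefore multiplies the commutative integral by
$e^{iQ\times P-\mu^2/4\lambda}$. Moreover
$Q\times P=\alpha(\sigma_1-\sigma_2)-\beta(\sigma_3-\sigma_4)$, which
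together with (\ref{phase}) reconstructs (\ref{E}). We obtain
$\Mh_2=\sum_C\Mh_2^C$, where the sum includes $C=A,B$ and
\begin{equation}
\Mh_2^C=\frac{N_C}{(4\pi)^D}\int_0^\infty\frac{d^3a\;\lambda^2}{\Delta^{D/2}}\,
e^{-\sum_ra_rm_r^2-\mu^2/4\lambda}
\int_0^1d^4\sigma\sum_{i<j}s_{ij}\nu_i\nu_j\;E\,e^{-\FF}\,.
\label{exact}
\end{equation}
The resistances in $\FF$ are now those of the two-loop graph. This is the
two-loop counterpart of (\ref{oneloop}), exact in $\Theta$, in the masses and
in the momenta.

\vspace{0.8cm}

We turn to the low-energy limit and begin with $C=A$, for which $m_1=0$ and
$m_2=m$. We take $s<0$, $\mu>0$ and $-\frac12<\e<0$, and let $m\to\infty$
with the momenta and $\Theta$ fixed. Set $c=\lambda x$ and $a=a_1-c$, so that
\begin{equation}
\frac{a_2}{a_1}=\frac ca\,,\qquad a_0+a_2=\lambda+\frac{c^2}a\,,\qquad
d^3a=\lambda\,\frac{b^2}{a_1^2}\,d\lambda\,dx\,da\,.
\end{equation}
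Then (\ref{exact}) becomes
\begin{align}
\Mh_2^A&=\frac{N_A}{(4\pi)^D}\int_0^\infty d\lambda\,\lambda^{1+\e}
e^{-\lambda m^2-\mu^2/4\lambda}\nonumber\\
&\qquad\times\int_0^1dx\int_0^\infty da\;b^\e\,e^{-m^2c^2/a}
\int_0^1d^4\sigma\sum_{i<j}s_{ij}\frac{\nu_i\nu_j}{a_1^2}\,E\,e^{-\FF}\,.
\label{CA}
\end{align}
The measure in the first line is that of (\ref{G}). For large $m$ it
concentrates at $m\lambda=\mu/2$, so that $\lambda\to0$.

To control the second line, shrink lines $0$ and $2$ to a point. No
resistance changes by more than $a_0+a_2$, so $\FF$ changes by at most
$\kappa(a_0+a_2)$, with $\kappa=|s|+|t|+|u|$. For the shrunken graph
$\FF=-sa_1\xi_1\xi_3\geq0$ if legs $1,2$ divide line $1$ into consecutive
fractions $\xi_1,\xi_2,\xi_3$, and $\FF=0$ otherwise. Also $b^\e\leq a^\e$.
After the $\sigma$ integration, every term other than $\nu_1\nu_2$ carries a
factor $(c/a)^n$ with $n=1$ or $2$. It is bounded by $\kappa e^{\kappa\lambda}$
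times the $x$ integral of
\begin{equation}
\int_0^\infty da\,a^\e\Big(\frac ca\Big)^ne^{-(m^2-\kappa)c^2/a}
=\Gamma(n-1-\e)\,c^n\big[(m^2-\kappa)c^2\big]^{1+\e-n},
\end{equation}
which is of order $m^{-n}$. The term $\nu_1\nu_2$ is dominated by a multiple
of $e^{\kappa\lambda}a^\e e^{sa\xi_1\xi_3}$, which is integrable, so we can
take the limit inside the integral. The $\sigma_3,\sigma_4$ integrations give
$S(\beta)$, and the two orders of legs $1,2$ give a cosine. The second line
of (\ref{CA}) tends to $-2S(\beta)J$, with
\begin{equation}
J=-s\int_0^1dx\int d^2\xi\int_0^\infty da\,a^\e\,
e^{sa\xi_1\xi_3-\mu^2x^2/4a}\cos\big[\alpha(x\xi_2-\tfrac12)\big]\,,
\label{J}
\end{equation}
where $d^2\xi$ is the measure on the simplex $\sum\xi_i=1$, of volume
$\frac12$.

We evaluate $J$ first without the factor $e^{-\mu^2x^2/4a}$, and call the
result $J_0$. Writing $v=\xi_2$, the $x$ integral of the cosine is
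$S(\alpha)+\phi(v)/v$, where
\begin{equation}
\phi(v)=\frac1\alpha\Big\{\sin\big[\alpha(v-\tfrac12)\big]
-(2v-1)\sin\frac\alpha2\Big\}.
\end{equation}
The integrals over $a$ and over the ratio $\xi_1/\xi_3$ then give
\begin{equation}
J_0=(-s)^{-\e}\,\frac{\Gamma(1+\e)\Gamma(-\e)^2}{\Gamma(-2\e)}
\Big[-\frac{S(\alpha)}{2\e}
+\int_0^1dv\,\frac{\phi(v)}{v(1-v)}\,(1-v)^{-2\e}\Big].
\label{J0}
\end{equation}
Since $\phi(1-v)=-\phi(v)$, the last integral vanishes at $\e=0$. The
difference $J-J_0$ is finite at $\e=0$, and its $a$ integral is a Bessel
function. The case $C=B$ is identical. For two stacks, through order $g^2$,
we arrive at
\begin{align}
\Mh_1+g^2\Mh_2&\simeq\frac{G_\mu(m)}{(4\pi)^{D/2}}\,S_A(\alpha)\,S_B(\beta)\,,
\label{final}\\
S_A(\alpha)&=S(\alpha)\Big[1-\frac{2g^2N_Ac_\Gamma}{\e^2}(-s)^{-\e}\Big]
-\frac{g^2N_A}{8\pi^2}\big[X(\alpha)+Y(\alpha)+O(\e)\big]\,,
\label{kernel}
\end{align}
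where $c_\Gamma=(4\pi)^{\e-2}\Gamma(1+\e)\Gamma(1-\e)^2/\Gamma(1-2\e)$ and
\begin{align}
X(\alpha)&=2\int_0^1dv\,\frac{\phi(v)}{v(1-v)}\ln\frac{1-v}v
=-\frac{\alpha^2}6+O(\alpha^4)\,,\\
Y(\alpha)&=\int_0^1dx\int d^2\xi\;\frac{\zeta K_1(\zeta)-1}{\xi_1\xi_3}
\cos\big[\alpha(x\xi_2-\tfrac12)\big]\,,\qquad
\zeta=\mu x\sqrt{-s\,\xi_1\xi_3}\,.
\end{align}

Comparing with (\ref{onelow}), we see that the leading dependence on $m$ and
the factorization between the two traces survive, while the kernel is
changed. For $|s|\mu^2\ll1$ the function $Y$ drops out and the finite
correction depends on $\alpha$ alone. It is not a rescaling of $S$. Indeed
$S(2\pi)=0$, whereas the integrand of $X(2\pi)$ is negative almost
everywhere.

The poles in (\ref{kernel}) provide a check. Infrared factorization
\cite{catani} requires the Sudakov factor of two adjoint particles in a color
singlet, multiplying the one-loop amplitude. This is what we found. An
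additional simple pole, with a different dependence on $\alpha$, is removed
from (\ref{J0}) only by the antisymmetry of $\phi$.

\vspace{0.8cm}

Now let $C$ be a third stack. All the lines are massive and we can set $D=4$.
Since $|\FF|\leq\kappa\sum_ra_r$, the expansion of (\ref{exact}) in powers of
$\FF$ converges for $\kappa<\min_rm_r^2$. We keep its first term.

The function $h$ has period one. Integrating either leg of a trace over the
full interval therefore gives $S$, wherever the other leg sits. If instead
both legs are averaged over $[0,x]$ one obtains
\begin{equation}
S_x(\alpha)=\frac2{\alpha^2x^2}\Big\{\alpha x\sin\frac\alpha2+\cos\frac\alpha2
-\cos\big[\alpha(x-\tfrac12)\big]\Big\}.
\end{equation}
This kernel interpolates between $\cos(\alpha/2)$, the symmetrized
$*$-product, at $x=0$ and $S(\alpha)$ at $x=1$. The $\sigma$ integral in
(\ref{exact}) equals
\begin{equation}
s\big[a_1^2S_x(\alpha)S(\beta)+2a_1a_2S(\alpha)S(\beta)
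+a_2^2S(\alpha)S_x(\beta)\big].
\label{sigmaint}
\end{equation}
With $z=a_1/b$ we have $d^3a=\lambda^2x\,d\lambda\,dx\,dz/[z(1-z)]^2$ and
$\sum_ra_rm_r^2=\lambda\bar m^2$, where
\begin{equation}
\bar m^2=(1-x)\,m_0^2+\frac x{1-z}\,m_1^2+\frac xz\,m_2^2\,.
\end{equation}
Performing the $\lambda$ integration we find
\begin{align}
\Mh_2^C&\simeq\frac{sN_C}{(4\pi)^4}\int_0^1x\,dx\int_0^1dz\;
\frac{\mu^3K_3(\bar m\mu)}{4\bar m^3}\nonumber\\
&\qquad\times\Big[\frac{S_x(\alpha)S(\beta)}{(1-z)^2}
+\frac{2S(\alpha)S(\beta)}{z(1-z)}+\frac{S(\alpha)S_x(\beta)}{z^2}\Big].
\label{spectator}
\end{align}
A third stack thus leaves the $F^4$ term (\ref{onelow}) unchanged at two
loops. Its first effect carries an additional factor of $s$.

This term can be compared with supergravity. Take $\alpha=\beta=0$, with
$\mu$ arbitrary. Then (\ref{sigmaint}) is $sb^2$, which cancels the factor
$\lambda^2/\Delta^2$ in (\ref{exact}). We apply the star-triangle
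transformation of electric circuits, whose use for Schwinger parameters in
open-closed duality is due to \cite{gop}:
\begin{equation}
a_0=\frac{\ell_A\ell_B}L\,,\quad a_1=\frac{\ell_A\ell_C}L\,,\quad
a_2=\frac{\ell_B\ell_C}L\,,\qquad L=\ell_A+\ell_B+\ell_C\,.
\end{equation}
It gives $d^3a=\ell_A\ell_B\ell_C\,d^3\ell/L^3$,
$1/\lambda=1/\ell_A+1/\ell_B$ and
\begin{equation}
L^{-3}e^{-\sum_ra_rm_r^2}=\pi^{-3}\int d^6y\;
e^{-\ell_A(y-y_A)^2-\ell_B(y-y_B)^2-\ell_C(y-y_C)^2}\,.
\end{equation}
The three $\ell$ integrals now factorize, each into the form (\ref{G}), and
\begin{equation}
g^2\Mh_2^C\simeq\frac1{(4\pi)^2}\,\frac s{4\pi^3}\int d^6y\;
G_\mu(|y_A-y|)\,H(y)\,G_\mu(|y-y_B|)\,,
\label{born}
\end{equation}
with
\begin{equation}
H(y)=\frac{g^2N_C}{4\pi^2|y-y_C|^4}\,.
\label{H}
\end{equation}
A cubic interaction of open Wilson lines was found in scalar theory, at large
noncommutativity, in \cite{KLRS}. Here the three propagators meet at a point
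of the transverse space for every value of $m\mu$.

Let $\Theta^{12}=-\Theta^{21}=\theta$ be the only nonzero components, and set
$2\pi\alpha'=1$. The background dual to the stack $C$ is \cite{dual}
\begin{equation}
ds^2=H^{-\frac12}\Big[-dx_0^2+dx_3^2+\frac{dx_1^2+dx_2^2}{1+\theta^2/H}\Big]
+H^{\frac12}dy^2\,,\qquad e^{2\Phi}\propto\frac1{1+\theta^2/H}\,.
\end{equation}
Its harmonic function is $g^2N_C\alpha'^2/|y-y_C|^4$, which is precisely
(\ref{H}). For a mode of momentum $P$, the massless wave equation
$\partial_M(e^{-2\Phi}\sqrt{-g}\,g^{MN}\partial_N\psi)=0$ reduces to
\begin{equation}
\big(-\nabla_y^2+\mu^2-sH\big)\psi=0\,.
\label{wave}
\end{equation}
As observed in \cite{LM}, the one-loop function is a free propagator,
$(-\nabla_y^2+\mu^2)G_\mu=4\pi^3\delta^6(y)$. The first correction in $H$ to
the Green function of (\ref{wave}) is then
$\frac s{4\pi^3}\int G_\mu HG_\mu$, in agreement with (\ref{born}). The
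overall normalization is fixed at one loop, so there is no adjustable
constant. In the commutative theory this comparison was made at zero momentum
in \cite{DT}, where $H$ drops out, and retardation effects were discussed in
\cite{das}.

\vspace{0.8cm}

Finally we consider the limit $\theta\to0$, for the same $\Theta$ and with
all four legs on one stack. The one-loop two- and three-point functions
suggested that the ${\cal N}=4$ theory has no nonanalytic dependence on
$\theta$ \cite{MST}. In the one-loop four-point function such a dependence
starts at fourth order, through the term $\mu^4\ln\mu$ of (\ref{G}). Following
\cite{Z}, we regulate the infrared by giving the massless propagators of the
scalar integrals a mass $\delta$, and we take the external energies small
compared with $\delta$. The term we extract will not depend on $\delta$.

In (\ref{integrand}) the overall degree of divergence is $-6$, and that of
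each one-loop subgraph is at most $-4$. On the sphere the phase is linear in
the loop momenta, so these graphs can be differentiated three times in
$\theta$ under the integral sign. On the torus the phases of the lower and
upper vertices add up, and the total phase is $\varphi=\pm k\times l$ plus
terms containing external momenta. Only two derivatives can be taken.

We therefore take the part even in $\theta$ and subtract its Taylor
polynomial of degree two. This replaces $e^{i\varphi}$ by
$\cos\varphi-1+\varphi^2/2$, which lies between $0$ and
$\min(\varphi^2,\varphi^4)$. Let $k_<$ and $k_>$ be the smallest and the
largest of $|k|,|l|,|k+l|$, and write $\langle k\rangle^2=k^2+\delta^2$. Up
to constants, $|\varphi|$ is bounded by
$|\theta|\langle k_<\rangle\langle k_>\rangle$. The product of propagators is
bounded by $\langle k_<\rangle^{-6}\langle k_>\rangle^{-8}$, because no line
carries more than three of them. Rescaling the loop momenta by
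$|\theta|^{-1/2}$ extracts a factor $|\theta|^3$ and leaves an integrand
bounded, uniformly in $\theta$, by a multiple of
\begin{equation}
\min\big(k_<^{-2}k_>^{-4},\;k_<^{-4}k_>^{-6}\big)\,.
\end{equation}
This function is integrable on $\mathbb R^8$. By dominated convergence we can
drop $\delta$ and the external momenta, with an error $o(|\theta|^3)$. We are
left with
\begin{equation}
V_{n_0n_1n_2}=\int\frac{d^4k\,d^4l}{(2\pi)^8}\,
\frac{\cos(k\times l)-1+\frac12(k\times l)^2}
{(k^2)^{n_0}(l^2)^{n_1}((k+l)^2)^{n_2}}\,,
\end{equation}
namely $V_{331}$ for the planar double box and $V_{322}$ for the nonplanar
one. The weights of the torus graphs are those of the subleading-color
single-trace amplitude, given in eq.~(14) of \cite{BRY}. For
$\Tr(T_1T_2T_3T_4)$ they add up to $4s+4t-8u=-12u$ for each of the two
integrals.

In the Schwinger representation, the factors of $a_r$ in
$12(V_{331}+V_{322})$ symmetrize to $\Delta^2$. The Gaussian integral with
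the phase $e^{ik\times l}$ gives $1/\Delta$ for the commutative plane and
$1/(\Delta+\theta^2/4)$ for the noncommutative one. Furthermore
\begin{equation}
\int d^3a\;\delta(\Delta-\Delta_0)
=\int_{a_1a_2<\Delta_0}\frac{da_1\,da_2}{a_1+a_2}=\pi\sqrt{\Delta_0}\,.
\end{equation}
Hence
\begin{equation}
12(V_{331}+V_{322})=\frac\pi{(4\pi)^4}\int_0^\infty d\Delta\,\sqrt\Delta
\Big[\frac\Delta{\Delta+\theta^2/4}-1+\frac{\theta^2}{4\Delta}\Big]
=\frac{|\theta|^3}{2048\pi^2}\,.
\end{equation}
Inserting this in (\ref{ward}), we find that the contribution of
(\ref{integrand}) to the even part of the amplitude is
\begin{equation}
c_0+c_2\theta^2+\frac{g^6|\theta|^3}{2048\pi^2}\,\KK
\sum_{S_4/Z_4}s_{13}\,\Tr(T_1T_2T_3T_4)+o(|\theta|^3)\,,
\label{cubic}
\end{equation}
where $c_0$ and $c_2$ do not depend on $\theta$.

We have not shown that $R$ vanishes for the single trace, but it cannot
cancel the cubic term. Take the states $(Z,Z,\bar Z,\bar Z)$ and the ordering
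$1234$, and fix the momentum components in the noncommutative plane. The
scalar integrals without cuts are then constants. Reducible graphs can have a
pole only in $t$, and the counting of numerators given above shows that
$\KK R$ is a combination of rational functions of $s,t$ which are at most
linear in $s$. The cubic term in (\ref{cubic}) is proportional to $s^2u$. It
grows like $s^3$ when $s\to\infty$ with $t$ finite, so it is linearly
independent of those functions.

The two-loop amplitude is therefore not three times differentiable at
$\theta=0$, and the continuity proved in \cite{HS} cannot be improved beyond
two derivatives. The obstruction is a local, Lorentz invariant interaction of
the type $\Tr D^2F^4$, produced by loop momenta of order $|\theta|^{-1/2}$.
It vanishes for $U(1)$, because $s+t+u=0$, but for every $N\geq2$ it affects
the scattering of $SU(N)$ gluons.

\vspace{0.8cm}

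Two questions remain open. For trace structures other than
$\Tr(T_iT_j)\Tr(T_kT_l)$ we have established (\ref{integrand}) only up to
integrals without cuts. We expect these to be absent there too, but the Ward
identity alone does not exclude terms proportional to the tree amplitude.
Also, our results are on shell. It would be useful to derive the
corresponding two-loop effective action in superspace, and to see whether the
kernels $S_x$ in (\ref{spectator}) are completed by open Wilson lines on
which both field strengths are confined to a segment.

\end{document}
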